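\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bM}{\mathbf{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

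\begin{document}

\title[Varieties of Complexity Less Than Three]{Rationally Connected Varieties of Complexity Less Than Three are Mori Dream Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a projective log canonical pair $(X,B)$ with rational coefficients and $-(K_X+B)$ nef. Complexity below one is known to force $X$ to be toric, and complexity below two forces it to be of Fano type. We prove that complexity below three forces the Cox ring of $X$ to be finitely generated, unless $X$ is birationally a toric fibration over an elliptic curve. The Cox ring is then Gorenstein, with an at worst minimally elliptic general surface section. If the class group is free, complexity below $13/6$ implies Fano type. Both bounds are optimal in every dimension at least two. These results come from a theorem valid for every value $c$ of the complexity: finite generation and the Fano type property are decided by algebras of transcendence degree $\lfloor c\rfloor$.
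\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this article are complex, and all boundaries have rational coefficients. For a projective log pair $(X,B)$, let $|B|$ denote the sum of the coefficients of $B$, and let $\rho$ be the rank of the group of Weil divisors on $X$ modulo algebraic equivalence. Shokurov's \textit{complexity} is the number
$$c(X,B)=\dim X+\rho-|B|.$$
When $-(K_X+B)$ is nef, this number measures how far $X$ is from being toric. Its first two thresholds were found by Brown, McKernan, Svaldi and Zong, and by Enwright, Li and Y\'a\~nez.

\begin{introthm}[{\cite[Theorem 1.2, Corollary 1.3]{BMSZ18}, \cite[Theorem 2]{ELY25}}]\label{thm:known}
Suppose that $(X,B)$ is projective and log canonical and that $-(K_X+B)$ is nef. Then its complexity is nonnegative. Moreover:
\begin{enumerate}
\item if $c(X,B)<1$, then $X$ is toric;
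\item if $c(X,B)<2$, then $X$ is of Fano type, and the vertex of $\Spec\Cox(X)$ is smooth or compound Du Val.
\end{enumerate}
\end{introthm}

A central difficulty in both statements is to show that the Cox ring is finitely generated. In both, this is done by proving that $X$ is of Fano type. That route is closed from complexity two onwards, where even rational surfaces may fail to be of Fano type. The structure theory for complexity two in \cite{MY24} and the boundedness theorems for arbitrary complexity in \cite{Mor26b} take the Fano type property as a hypothesis.

Our main result determines the exact range in which the complexity alone implies finite generation.

\begin{introthm}\label{thm:main}
Let $(X,B)$ be a projective log canonical pair such that $-(K_X+B)$ is nef and $c(X,B)<3$.
\begin{enumerate}
\item If $\Cl(X)$ is finitely generated, for instance if $X$ is rationally connected, then $\Cox(X)$ is finitely generated. Moreover, $X$ has a small $\qq$-factorialization which is a Mori dream space, and $-(K_X+B)$ is semi-ample.
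\item Otherwise, every dlt modification of $(X,B)$ admits a contraction onto an elliptic curve with toric general fiber.
\end{enumerate}
\end{introthm}

A log Calabi--Yau boundary with real coefficients can be approximated by rational ones. So the theorem applies to every variety whose absolute complexity $\widehat c(X)$, the infimum of $c(X,B)$ over log Calabi--Yau pairs, is less than three.

Theorem~\ref{thm:main} follows from a statement that holds for any value of the complexity. Assume that $\Cl(X)$ is finitely generated. Write $B=\sum_{i=1}^k b_iB_i$ as a sum of its prime components, and let $f_i\in\Cox(X)$ be the canonical section of $B_i$. Call a subset $I\subset\{1,\dots,k\}$ \textit{admissible} if it has $\lceil |B|\rceil$ elements and the family $f_I=(f_i)_{i\in I}$ is algebraically independent. For such $I$, the localization
$$\Cox(X)_I=\Cox(X)\otimes_{\cc[f_I]}\cc(f_I)$$
has transcendence degree $\lfloor c(X,B)\rfloor$ over the field $\cc(f_I)$, whatever the dimension of $X$.

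\begin{introthm}\label{thm:reduction}
Let $(X,B)$ be a $\qq$-factorial projective log canonical pair such that $-(K_X+B)$ is nef and $\Cl(X)$ is finitely generated. Then admissible subsets exist, and the following hold.
\begin{enumerate}
\item $X$ is a Mori dream space if and only if $\Cox(X)_I$ is finitely generated over $\cc(f_I)$ for every admissible $I$.
\item $X$ is of Fano type if and only if all these algebras are finitely generated and klt.
\end{enumerate}
\end{introthm}

This explains the two thresholds. If $c(X,B)<2$, the algebras $\Cox(X)_I$ are normal of dimension at most one, hence regular. If $c(X,B)<3$, they are rings of functions on surfaces, and Zariski's solution of Hilbert's fourteenth problem in dimension two \cite{Zar54} applies.

Next we describe the Cox rings that occur. Moraga asks how varieties of complexity at most two embed into toric varieties \cite[Problem 7.8]{Mor26a}. The following result, the counterpart of the compound Du Val statement in Theorem~\ref{thm:known}, gives the number of equations in Cox coordinates throughout the range $c(X,B)<3$.

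\begin{introthm}\label{thm:cox}
In the situation of Theorem~\ref{thm:main}(1), set $\overline X=\Spec\Cox(X)$ and $d=\dim\overline X$.
\begin{enumerate}
\item $\overline X$ is Gorenstein and log canonical.
\item On the intersection of $\overline X$ with $d-2$ general hyperplanes through the vertex, the vertex is smooth, Du Val or minimally elliptic.
\item If $\Cox(X)$ has $d+h$ minimal homogeneous generators and $h\geq 2$, then it has exactly $\binom{h+1}{2}-1$ minimal relations.
\item If $X$ is not of Fano type, then the non-klt locus of $\overline X$ is isomorphic to $\aff^{d-2}$.
\end{enumerate}
\end{introthm}

In case (4), the transversal singularities give a family of curves of arithmetic genus one over $\aff^{d-2}$. By studying this family, we show that irregular covers are the only obstruction to the Fano type property at complexity two, and slightly beyond. We call a variety \textit{irregular} if a smooth projective model of it carries a nonzero regular one-form.

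\begin{introthm}\label{thm:fano}
Let $(X,B)$ be a projective log canonical pair such that $-(K_X+B)$ is nef and $c(X,B)<\frac{13}{6}$. Then either $X$ is of Fano type, or some finite abelian quasi-\'etale cover of $X$ is irregular. In particular, $X$ is of Fano type if $\Cl(X)$ is free of finite rank, for instance if $X$ is smooth and rationally connected.
\end{introthm}

Classical examples of rational surfaces show that neither constant can be improved.

\begin{introthm}\label{thm:sharp}
For every $n\geq 2$ there exist:
\begin{enumerate}
\item a smooth rational $n$-fold which is not a Mori dream space and carries a log Calabi--Yau pair of index one and complexity $3$;
\item a rational $n$-fold with free class group which is not of Fano type and carries a log Calabi--Yau pair of complexity $\frac{13}{6}$.
\end{enumerate}
\end{introthm}

The main new tool is an inequality for rational maps to algebraic tori. We state it for generalized pairs, as the induction requires.

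\begin{introthm}\label{thm:torus}
Let $(X,B,\bM)$ be a generalized log Calabi--Yau pair, and let $\Lambda\subset\cc(X)^*$ be a finitely generated subgroup with $\Lambda\cap\cc^*=\{1\}$. Let $\mathcal D$ be the set of prime divisors on $X$ along which some element of $\Lambda$ has a zero or a pole. Let $E$ be either $X$ itself or a log canonical place with $\ord_E(\Lambda)=0$. Then
$$\rank\Lambda-\trdeg_\cc\cc(\Lambda|_E)\leq\sum_{D\in\mathcal D}a_D(X,B,\bM).$$
\end{introthm}

The left-hand side is the codimension of the image of $E$ in the torus with character lattice $\Lambda$. For $E=X$, the inequality contains both the nonnegativity of the complexity and the dominance of the map to a torus defined by the units on $X\setminus\lfloor B\rfloor$. See \cite{Zhu25} for related work on quasi-Albanese maps and the complexity. What matters for us is that the bound also holds on log canonical places.

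To prove Theorem~\ref{thm:reduction}, we approximate the Cox ring by a finitely generated subring which has the correct localization at every admissible $I$. Theorem~\ref{thm:torus} shows that the approximation is then correct at the generic point of every log canonical center. The existence of log canonical closures, due to Hacon and Xu \cite{HX13} and extended to generalized pairs by Hacon and Liu \cite{HL23}, turns this into finite generation.

\section{Preliminaries}

In this section we collect the results that we use on generalized pairs, the complexity, Cox rings and log canonical singularities.

\subsection{Generalized pairs}
We follow \cite{KM98,Kol13} for log pairs and \cite{BZ16,HL23} for generalized pairs. The nef part $\bM$ is always a $\qq$-Cartier b-divisor, and $a_E$ denotes the log discrepancy. A \textit{generalized log Calabi--Yau pair} is a projective generalized log canonical pair $(X,B,\bM)$ with $K_X+B+\bM_X\sim_\qq0$. A projective log canonical pair with $-(K_X+B)$ nef becomes such a pair, with the same log discrepancies, once $-(K_X+B)$ is taken as the nef part. Dlt modifications are $\qq$-factorial and extract only log canonical places.

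\begin{lemma}\label{lem:mfs}
Let $(X,B,\bM)$ be a generalized log Calabi--Yau pair, and let $S$ be a component of $B$ or a log canonical place. Then there are a crepant birational map to a $\qq$-factorial generalized log Calabi--Yau pair $(X',B',\bM)$, extracting only log canonical places, and a Mori fiber space $q\colon X'\to Y$ such that $S$ is a $q$-ample divisor on $X'$.
\end{lemma}

\begin{proof}
Pass to a generalized dlt modification on which $S$ is a divisor, as in \cite[Lemma 4.5]{BZ16}. For small rational $\epsilon>0$, the divisor $K_X+B-\epsilon S+\bM_X\sim_\qq-\epsilon S$ is not pseudo-effective. By \cite[Lemma 4.4(1)]{BZ16}, an MMP for it ends with a Mori fiber space. The divisor $S$ is positive on every extremal ray involved, so it is never contracted and is relatively ample at the end.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{HL23}}]\label{thm:HL}
Let $V\to Z$ be a projective morphism of normal quasi-projective varieties, and let $(V,\Delta,\bM)$ be generalized log canonical, with $\bM$ nef over $Z$. Let $Z^1\subset Z$ be a nonempty open set with preimage $V^1$. Assume that every log canonical center meets $V^1$, that $\bM$ descends to $V^1$ and is $\qq$-linearly trivial over $Z^1$, and that the restricted pair has a good minimal model over $Z^1$. Then $(V,\Delta,\bM)$ has a good minimal model over $Z$.
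\end{theorem}

We use this theorem in the following form.

\begin{lemma}\label{lem:closure}
Let $\pi\colon V\to Z$ be a projective birational morphism from a smooth variety to a normal affine variety. Let $\Delta$ be a simple normal crossing boundary and $M$ a $\pi$-nef $\qq$-divisor, and suppose that $K_V+\Delta+M\sim_\qq G\geq0$. Let $Z^1\subset Z$ be a nonempty open set over which $M=0$ and $G$ is exceptional. If every stratum of $\lfloor\Delta\rfloor$ meets $\pi^{-1}(Z^1)$, then $\oo(V\setminus\Supp G)$ is a finitely generated $\cc$-algebra.
\end{lemma}

\begin{proof}
Over $Z^1$, the divisor $K_V+\Delta$ is equivalent to an effective exceptional divisor. By \cite[Theorem 1.8]{Bir12}, an MMP over $Z^1$ contracts this divisor and ends with a good minimal model. Theorem~\ref{thm:HL}, with nef part $M$, gives a good minimal model over $Z$. Hence $\bigoplus_{j\geq0}H^0(V,jrG)$ is finitely generated for sufficiently divisible $r$. The image of this algebra in $\cc(V)$ is $\oo(V\setminus\Supp G)$.
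\end{proof}

\subsection{Complexity}
A dlt modification does not change the complexity, because each exceptional divisor adds one to both $\rho$ and $|B|$. We also need the following two inequalities.

\begin{lemma}\label{lem:ineq}
Let $(X,B)$ be a log canonical pair.
\begin{enumerate}
\item If $X$ is $\qq$-factorial and $C\subset X$ is a subvariety, then the coefficients of the components of $B$ containing $C$ add up to at most $\operatorname{codim}C$.
\item Suppose that $X$ is projective and $-(K_X+B)$ is nef. Let $\sum a_iD_i\leq B$, where $a_i\geq0$ and the $D_i$ are nonzero effective Weil divisors spanning a group of rank $r$ modulo algebraic equivalence. Then $\dim X+r-\sum a_i\geq0$. If this number is less than one, then $X$ is toric.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting with general hyperplanes reduces (1) to \cite[Theorem 18.22]{Kol92}. Part (2) is \cite[Theorem 1.2, Corollary 1.3]{BMSZ18}.
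\end{proof}

\subsection{Canonical Bundle Formula}

\begin{lemma}\label{lem:cbf}
Let $(X,B,\bM)$ be a generalized log Calabi--Yau pair and $X\to Y$ a contraction. Then $Y$ carries a generalized log Calabi--Yau pair $(Y,B_Y,\mathbf N)$ with the following property. If $D\subset X$ is a vertical prime divisor, and $Q$ is the divisor over $Y$ for which $\ord_D|_{\cc(Y)}$ is a multiple of $\ord_Q$, then
$$a_Q(Y,B_Y,\mathbf N)\leq a_D(X,B,\bM).$$
\end{lemma}

\begin{proof}
The pair is provided by \cite[Theorem 1.4]{Fil20}. By the definition of the discriminant, $a_Q$ is the log canonical threshold of the pullback of $Q$ over the generic point of $Q$. The divisor $D$ occurs in that pullback with multiplicity at least one.
\end{proof}

\subsection{Cox Rings and Mori Dream Spaces}\label{subsec:cox}
Our reference for Cox rings is \cite{ADHL15}. Let $X$ be a $\qq$-factorial projective variety with finitely generated class group. Then $\rank\Cl(X)=\rho$, and $\Cox(X)$ is a normal domain of transcendence degree $d=\dim X+\rho$. It is the ring of functions on a torsor $\widehat X\to X_{\rm reg}$ under $H_X=\Spec\cc[\Cl(X)]$. Every line bundle on $X_{\rm reg}$ becomes trivial on $\widehat X$, so $K_{\widehat X}\sim0$.

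Fix ample Cartier divisors $L_1,\dots,L_\rho$ forming a basis of $\Cl(X)_\qq$. Let $U\to X$ be the associated $\mathbb G_m^\rho$-torsor, and set
$$R=\oo(U)=\bigoplus_{\lambda\in\zz^\rho}H^0\Big(X,\sum\lambda_jL_j\Big).$$
The variety $U$ is quasi-affine, since the pullback of $L_1$ is both ample and trivial. The ring $R$ is the ring of invariants of a finite subgroup of $H_X$ acting on $\Cox(X)$, and $\Cox(X)$ is the integral closure of $R$ in a finite field extension. Thus one of these rings is finitely generated if and only if the other is, and the same holds after localization. Finite generation is equivalent to $X$ being a Mori dream space \cite[Proposition 2.9]{HK00}.

In that case, $\overline X=\Spec\Cox(X)\to\Spec R$ is quasi-\'etale, and $X$ is of Fano type if and only if these two varieties are klt \cite[Theorem 1.1]{GOST15}. Taking degrees of divisors with respect to a polarization gives $\Cox(X)$ a nonnegative grading whose degree zero part is $\cc$. We write $\mm$ for the maximal graded ideal and $o\in\overline X$ for the corresponding point, the \textit{vertex}. Every nonempty closed $\mathbb G_m$-invariant subset of $\overline X$ contains $o$.

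\begin{theorem}[{Zariski \cite{Zar54}}]\label{thm:zariski}
The ring of regular functions on a normal quasi-affine variety of dimension at most two over a field of characteristic zero is finitely generated over that field.
\end{theorem}

\subsection{Log Canonical and Minimally Elliptic Singularities}

\begin{lemma}\label{lem:lc}
Let $Y$ be a log canonical variety.
\begin{enumerate}
\item An intersection of log canonical centers is a union of log canonical centers, and minimal log canonical centers are normal.
\item If $\dim Y\geq3$ and the closed point $y$ is not a log canonical center, then $\oo_{Y,y}$ has depth at least three.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Theorem 9.1]{Fuj11} and \cite[Theorem 7.20, Corollary 7.21]{Kol13}.
\end{proof}

A normal Gorenstein surface singularity of geometric genus zero is smooth or Du Val. Those of geometric genus one are the \textit{minimally elliptic} singularities \cite[Theorem 3.10]{Lau77}. A minimally elliptic singularity of embedding dimension $e\geq4$ is minimally defined by $e(e-3)/2$ equations \cite[Theorem 2.8]{Wah77}.

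\section{Maps to Algebraic Tori}

In this section we prove Theorem~\ref{thm:torus}. We pass to a Mori fiber space on which $E$ is horizontal, and estimate the contributions of the base and the fiber separately.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We use induction on $\dim X$. If $E=X$ and $B=0$, then the right-hand side is the cardinality of $\mathcal D$. This is at least $\rank\Lambda$, because an element of $\Lambda$ is determined by its divisor. This case includes $\dim X=0$.

Otherwise, let $S=E$ if $E\neq X$, and let $S$ be any component of $B$ if $E=X$. Extracting log canonical places does not change the right-hand side, and contracting divisors does not increase it. The left-hand side is birationally invariant. By Lemma~\ref{lem:mfs}, we may therefore assume that $X$ is $\qq$-factorial and has a Mori fiber space structure $q\colon X\to Y$ with $S$ relatively ample. Thus $E$ is a subvariety of $X$ of codimension $\kappa\in\{0,1\}$ which dominates $Y$. Set $K=\cc(Y)$ and $\Lambda_0=\Lambda\cap K^*$.

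\medskip
\textit{Step 1: The base.} Let $Q\subset Y$ be a prime divisor along which some element of $\Lambda_0$ has nonzero order. Then $Q$ is the image of a vertical member of $\mathcal D$. The induction hypothesis on $Y$ and Lemma~\ref{lem:cbf} give
\begin{equation}\label{eq:base}
\rank\Lambda_0-\trdeg_\cc\cc(\Lambda_0)\leq\sum_{D\in\mathcal D\text{ vertical}}a_D(X,B,\bM).
\end{equation}

\medskip
\textit{Step 2: The fiber.} Let $D_1,\dots,D_s$ be the horizontal members of $\mathcal D$, and let $\beta_i\geq0$ be the coefficient of $D_i$ in $B$. None of them equals $E$. If $s=0$, then $\Lambda=\Lambda_0$ and \eqref{eq:base} finishes the proof. So assume that $s\geq1$.

Let $F$ be the generic fiber of $q$, and write $\ell=\dim F$. Since $q$ is a Mori fiber space, all horizontal prime divisors restrict to ample divisors on $F$ which are proportional up to $\qq$-linear equivalence. Choose a very ample divisor $H$ on $F$ and sections $\sigma_i\in H^0(F,H)$ whose divisors are positive multiples of the $D_i|_F$. Let $\Lambda'$ be the group of rank $s-1$ generated by the quotients $\sigma_i/\sigma_1$, and set
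$$e=\trdeg_KK(\Lambda'|_E).$$
Every element of $\Lambda$ has a positive power in $K^*\Lambda'$, because its divisor on $F$ is a degree zero combination of the $D_i|_F$. So, modulo $K^*$, a subgroup of finite index in $\Lambda/\Lambda_0$ is contained in $\Lambda'$. Passing from this subgroup to $\Lambda'$ raises the transcendence degree on $E$ by at most the difference of the ranks. Hence
\begin{equation}\label{eq:fiber}
\rank(\Lambda/\Lambda_0)-\trdeg_KK(\Lambda|_E)\leq s-1-e.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\beta_1+\dots+\beta_s\leq e+1.
\end{equation}
The pair $(X,B)$ is log canonical, as $X$ is $\qq$-factorial. The generic fiber $E_F$ of $E\to Y$ has dimension $\ell-\kappa$, so $e\leq\ell-\kappa$.

Suppose first that $e<\ell-\kappa$. The sections $\sigma_i$ define a morphism from the affine cone over $E_F$ to $\aff^s_K$ whose image has dimension $e+1$. The fiber over the origin contains the vertex of the cone, so it has dimension at least $\ell-\kappa-e>0$. It follows that $E\cap D_1\cap\dots\cap D_s$ has a component of codimension at most $e+\kappa+1$ in $X$. Lemma~\ref{lem:ineq}(1) gives $\kappa+\sum\beta_i\leq e+\kappa+1$.

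Suppose now that $e=\ell-\kappa$. The divisor $-(K_X+B)\sim_\qq\bM_X$ is pseudo-effective, hence $q$-nef. Apply Lemma~\ref{lem:ineq}(2) on a general closed fiber to the restrictions of the $D_i$, together with that of $E$ if $\kappa=1$. These span a group of rank one, so $\kappa+\sum\beta_i\leq\ell+1=e+\kappa+1$. This proves \eqref{eq:claim}.

\medskip
\textit{Step 3: Conclusion.} By \eqref{eq:claim}, the right-hand side of \eqref{eq:fiber} is at most $\sum(1-\beta_i)=\sum a_{D_i}(X,B,\bM)$. Since $E$ dominates $Y$, we have
$$\trdeg_\cc\cc(\Lambda|_E)\geq\trdeg_\cc\cc(\Lambda_0)+\trdeg_KK(\Lambda|_E).$$
The theorem follows by adding \eqref{eq:base} and \eqref{eq:fiber}.
\end{proof}

\section{Complexity and Finite Generation}

In this section we prove Theorems~\ref{thm:reduction} and~\ref{thm:main}. Until the end of the proof of Theorem~\ref{thm:reduction}, the pair $(X,B)$ satisfies its hypotheses, and $U$ and $R$ are as in Subsection~\ref{subsec:cox}.

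\begin{notation}
Let $p\colon P\to X$ be the fiber product of the $\pp^1$-bundles $\pp(\oo_X\oplus\oo_X(L_j))$. It contains $U$ as an open set, whose complement is a reduced divisor $\partial$. Set $B_P=\partial+p^*B$. The pair $(P,B_P)$ is locally the product of $(X,B)$ with a toric pair, so it is log canonical. The divisor $-(K_P+B_P)\sim_\qq-p^*(K_X+B)$ is nef.

Choose $r>0$ such that $g_i=f_i^r$ lies in $R$ for all $i$. The divisor of $g_i$ on $U$ is $r$ times the prime divisor $p^{-1}(B_i)\cap U$. Hence
$$\Gamma=B_P-\sum_{i=1}^k\frac{b_i}{r}\dv_P(g_i)$$
is supported on $\partial$. Every $\qq$-divisor on $X$ becomes $\qq$-linearly trivial on $U$, so we may also fix a $\qq$-divisor $\Xi\sim_\qq K_P+B_P$ supported on $\partial$. For a prime divisor $E$ over $P$, define
$$\alpha(E)=a_E(P,\Gamma)=a_E(P,B_P)+\sum_{i=1}^k\frac{b_i}{r}\ord_E(g_i),\qquad\mu(E)=\ord_E(\Xi).$$
For admissible $I$, write $R_I=R\otimes_{\cc[g_I]}\cc(g_I)$. Then $\Cox(X)_I=\Cox(X)\otimes_RR_I$, so $R_I$ is finitely generated if and only if $\Cox(X)_I$ is. Also, $R_I$ is the ring of functions on the generic fiber $U_I$ of $g_I\colon U\to\aff^I$.
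\end{notation}

\begin{lemma}\label{lem:alpha}
Admissible subsets exist. Let $E$ be a prime divisor over $P$ with $\ord_E(g_i)\geq0$ for all $i$. Then $\alpha(E)\geq0$. If $\alpha(E)=0$, then $g_I$ maps $E$ dominantly to $\aff^I$ for some admissible $I$.
\end{lemma}

\begin{proof}
The inequality $\alpha(E)\geq0$ is immediate. Equality means that $E$ is a log canonical place of $(P,B_P)$ along which all the $g_i$ have order zero. Apply Theorem~\ref{thm:torus} to $(P,B_P)$ and to the group $\Lambda$ generated by the $g_i$. This group has rank $k$ and contains no constant other than $1$. The set $\mathcal D$ consists of the divisors $p^{-1}(B_i)$ and some components of $\partial$. The latter have log discrepancy zero, so
$$k-\trdeg_\cc\cc(g_1|_E,\dots,g_k|_E)\leq\sum_{i=1}^k(1-b_i)=k-|B|.$$
Thus some $\lceil|B|\rceil$ of the functions $g_i|_E$ are algebraically independent. The same argument with $P$ in place of $E$ produces an admissible subset.
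\end{proof}

\begin{notation}\label{not:model}
Let $A\subset R$ be a finitely generated normal subalgebra which contains the $g_i$ and for which $U\to Z=\Spec A$ is an open immersion. Since $U$ is normal and quasi-affine, every finite subset of $R$ lies in such an algebra. Let $Z^0\subset Z$ be the complement of the divisorial components of $Z\setminus U$. Then $\oo(Z^0)=R$.

Choose a projective resolution $\pi\colon V\to Z$ such that the birational map $\psi\colon V\dashrightarrow P$ is a morphism and
$$D=\operatorname{Exc}(\pi)\cup\pi^{-1}(Z\setminus U)$$
is a simple normal crossing divisor. Then $V\setminus D$ is an open subset of $U$ whose complement has codimension at least two. In particular, $\oo(V\setminus D)=R$ and $\psi^*\Xi$ is supported on $D$. Pulling back the relation $K_P+\Gamma\sim_\qq\Xi$ gives
\begin{equation}\label{eq:KV}
K_V+D\sim_\qq\sum_{E\subset D}\big(\alpha(E)+\mu(E)\big)E.
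\end{equation}
\end{notation}

\begin{lemma}\label{lem:mu}
Over $Z^0$, the divisor $\psi^*\Xi$ is effective, and its support is a union of fibers of $\pi$.
\end{lemma}

\begin{proof}
The divisor $-\psi^*\Xi$ is $\pi$-nef, and it is exceptional over $Z^0$. Both assertions follow from the negativity lemma \cite[Lemma 3.39]{KM98}.
\end{proof}

We first record what this gives when finite generation is known.

\begin{lemma}\label{lem:centers}
Suppose that $\Cox(X)$ is finitely generated. Then the pair $(\overline X,\sum b_i\dv(f_i))$ is log canonical. Moreover, every log canonical center of $\overline X$ is mapped dominantly to $\aff^I$ by $f_I$ for some admissible $I$.
\end{lemma}

\begin{proof}
Take $A=R$ in Notation~\ref{not:model}, so that $Z^0=Z$. Then $D$ is exceptional. By \eqref{eq:KV}, we have $K_Z\sim_\qq0$ and $a_E(Z)=\alpha(E)+\mu(E)$ for every divisor $E$ over $Z$. Here $\mu(E)\geq0$ by Lemma~\ref{lem:mu}. So the pair $(Z,\sum\frac{b_i}{r}\dv(g_i))$ has log discrepancies $a_E(P,B_P)+\mu(E)\geq0$. A log canonical place of $Z$ has $\alpha(E)=0$, and Lemma~\ref{lem:alpha} applies to it. Both conclusions pass to the quasi-\'etale cover $\overline X\to Z$ by \cite[Proposition 5.20]{KM98} and its proof.
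\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Admissible subsets exist by Lemma~\ref{lem:alpha}, and the ``only if'' part of (1) is clear. Assume that $R_I$ is finitely generated for every admissible $I$. There are finitely many such $I$, so we may choose $A$ in Notation~\ref{not:model} with
$$A\otimes_{\cc[g_I]}\cc(g_I)=R_I\quad\text{for every admissible }I.$$

\medskip
\textit{Step 1: If $E$ is a divisor over $Z$ with $\alpha(E)=0$, then its center meets $Z^0$.}
Suppose instead that the center lies in a prime divisor $Q\subset Z\setminus U$. By Lemma~\ref{lem:alpha}, $Q$ dominates $\aff^I$ for some admissible $I$. It therefore defines a prime divisor $Q_I$ on the generic fiber $\Spec R_I$ of $Z\to\aff^I$, and $Q_I$ is disjoint from $U_I$. As $\Spec R_I$ is normal and affine, there is a rational function on it with a pole along $Q_I$ and no other poles. This function is regular on $U_I$ but does not lie in $R_I=\oo(U_I)$, a contradiction.

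\medskip
\textit{Step 2: Choice of a boundary.}
Let $S$ be the sum of the components $E$ of $D$ with $\alpha(E)=\mu(E)=0$. Consider any other component $E$. Either $\alpha(E)>0$, or else $\alpha(E)=0$, in which case $\mu(E)>0$ by Step 1 and Lemma~\ref{lem:mu}. So there are rational numbers $0<\delta\ll\epsilon\ll1$ such that
$$G=\sum_{E\subset D-S}\big(\alpha(E)+\epsilon\mu(E)-\delta\big)E$$
is effective with support equal to $D-S$. Set
$$\Delta=S+(1-\delta)(D-S),\qquad M=-(1-\epsilon)\psi^*\Xi.$$
Then $M$ is $\pi$-nef, and \eqref{eq:KV} gives $K_V+\Delta+M\sim_\qq G$.

\medskip
\textit{Step 3: Finite generation.}
Let $Z^1=Z^0\setminus\pi(\Supp M)$. Over $Z^1$, we have $M=0$ and $G$ is exceptional. Let $C$ be a stratum of $S=\lfloor\Delta\rfloor$. Its generic point lies on no component of $D-S$, and hence lies outside $\Supp M$. The divisor obtained by blowing up $C$ has $\alpha=0$. By Step 1, the generic point of $C$ maps into $Z^0$. By Lemma~\ref{lem:mu}, it then maps into $Z^1$. Lemma~\ref{lem:closure} now shows that $\oo(V\setminus\Supp G)$ is finitely generated.

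Every element of $R=\oo(Z^0)$ is regular on $V\setminus D$. By Step 1, it is also regular at the generic point of each component of $S$. Therefore
$$R\subset\oo(V\setminus\Supp G)\subset\oo(V\setminus D)=R.$$
So $R$ is finitely generated, and (1) is proved.

For (2), we may assume by (1) that $\Cox(X)$ is finitely generated. By Lemma~\ref{lem:centers}, $\overline X$ is klt if and only if all the localizations $\Cox(X)_I$ are klt. As recalled in Subsection~\ref{subsec:cox}, this is equivalent to $X$ being of Fano type.
\end{proof}

We now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Y,B_Y)\to(X,B)$ be a dlt modification, and write $c=c(X,B)=c(Y,B_Y)$. The group $\Cl(Y)$ is finitely generated if and only if $\Cl(X)$ is.

Assume that these groups are finitely generated. For the pair $(Y,B_Y)$, each $U_I$ is a normal quasi-affine variety of dimension $\lfloor c\rfloor\leq2$ over $\cc(g_I)$. By Theorems~\ref{thm:zariski} and~\ref{thm:reduction}, $Y$ is a Mori dream space. In particular, the nef divisor $-(K_Y+B_Y)$ is semi-ample, and so is $-(K_X+B)$. By \cite[Proposition 1.11]{HK00}, we may run an MMP over $X$ for the reduced exceptional divisor of $Y\to X$. By the negativity lemma, it ends with a small $\qq$-factorialization $X'\to X$. The ring $\Cox(X')=\Cox(X)$ is a quotient of $\Cox(Y)$, so it is finitely generated. This proves (1).

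Now assume that $\Cl(Y)$ is not finitely generated, so that $Y$ is irregular. Since $Y$ has rational singularities, it has a nonconstant Albanese morphism. Let $Y\to C$ be the contraction in its Stein factorization, and let $(C,B_C,\mathbf N)$ be given by Lemma~\ref{lem:cbf}. Let $C'\to C$ be any resolution to which $\mathbf N$ descends, with crepant boundary $B_{C'}$.

The variety $C'$ is generically finite over a subvariety of an abelian variety, so $K_{C'}\sim\Theta$ for some $\Theta\geq0$. The divisor $\Theta+B_{C'}\sim_\qq-\mathbf N_{C'}$ is anti-nef, and its pushforward to $C$ is effective. By the negativity lemma it is effective, hence zero. Thus $B_{C'}=-\Theta\leq0$ on every such $C'$. By Lemma~\ref{lem:cbf}, no component of $B_Y$ is vertical over $C$. Pushing forward to $C$ also shows that $K_C\sim0$.

Let $F$ be a general fiber of $Y\to C$. The pullback of an ample divisor on $C$ is trivial on $F$. So the restrictions to $F$ of the components of $B_Y$ span a group of rank $r\leq\rho(Y)-1$. By Lemma~\ref{lem:ineq}(2),
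$$0\leq\dim F+r-|B_Y|\leq c-\dim C-1<2-\dim C.$$
Hence $C$ is a curve, necessarily elliptic. The same lemma shows that $F$ is toric.
\end{proof}

\section{Cox Rings in Complexity Less Than Three}

In this section we prove Theorems~\ref{thm:cox} and~\ref{thm:fano}. For the first, we cut the Cox ring by general hyperplanes through the vertex, as is done for Fano type varieties in \cite{BMSZ18,Mor26b}. Our rings need not be klt, so we must control the depth at each step. The treatment of the final surface section follows Reid \cite{Rei80}.

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
By Theorem~\ref{thm:main}, we may assume that $X$ is a $\qq$-factorial Mori dream space. The case $X=\pp^1$ is trivial, so let $d\geq3$. Set $t=|B|$, so that $t>d-3$. We have $K_{\overline X}\sim0$. Since all $f_i$ lie in $\mm$, Lemma~\ref{lem:centers} shows that $(\overline X,\mm^t)$ is log canonical.

Let $Y_j$ be the intersection of $\overline X$ with $j$ general hyperplanes through $o$. We claim that for $0\leq j\leq d-3$, the variety $Y_j$ is normal with trivial canonical class and $(Y_j,\mm^{t-j})$ is log canonical. Suppose this holds for some $j\leq d-3$. As $t-j>0$, the point $o$ is not a log canonical center of $Y_j$. By Lemma~\ref{lem:lc}(2), $Y_{j+1}$ has depth at least two at $o$. It is normal away from $o$ by Bertini's theorem, so it is normal. If $j<d-3$, then $t-j>1$, and the rest of the claim for $j+1$ follows from Bertini's theorem and adjunction.

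In particular, $\Sigma=Y_{d-2}$ is a normal surface cut out by a regular sequence. So $\overline X$ is Cohen--Macaulay at $o$, and hence everywhere by the $\mathbb G_m$-action. This proves (1).

For (2), set $Y=Y_{d-3}$. Let $\nu\colon\widetilde Y\to Y$ be a log resolution with $\mm\oo_{\widetilde Y}=\oo(-F)$. Then $\nu^*\Sigma=\widetilde\Sigma+F$ with $\widetilde\Sigma$ smooth, and
$$K_{\widetilde\Sigma}-\nu^*K_\Sigma=(K_{\widetilde Y}-\nu^*K_Y-F)|_{\widetilde\Sigma}.$$
A divisor on $\widetilde Y$ with negative discrepancy is a log canonical place. If its image contains $o$, that image is a curve. The strict transform of such a curve on the blow-up of $o$ has finitely many points over $o$, and a general hyperplane avoids them. So $\widetilde\Sigma$ meets no divisor of negative discrepancy over $o$. It follows that $\mm\,\omega_\Sigma\subset\nu_*\omega_{\widetilde\Sigma}$ near $o$. Thus the Gorenstein singularity $(\Sigma,o)$ has geometric genus at most one, which proves (2).

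The equations of the hyperplanes form a regular sequence and are linearly independent in $\mm/\mm^2$. So $\overline X$ and $\Sigma$ have the same embedding codimension $h$ at $o$ and the same minimal number of equations. If $h\geq2$, then $(\Sigma,o)$ is minimally elliptic of embedding dimension $h+2$. The number of equations is therefore $(h+2)(h-1)/2$, which proves (3).

Finally, suppose that $X$ is not of Fano type, so that $\overline X$ is not klt. By Lemma~\ref{lem:centers}, every log canonical center of $\overline X$ has dimension at least $d-2$, and hence exactly $d-2$. All of them are $\mathbb G_m$-invariant and so contain $o$. By Lemma~\ref{lem:lc}(1), there is only one, say $W$, and it is normal.

By Bertini's theorem, $W\cap Y$ is a generically reduced curve whose components are log canonical centers of $Y$. Since $o$ is not a log canonical center of $Y$, Lemma~\ref{lem:lc}(1) shows that only one component passes through $o$, and that it is smooth there. Hence $W$ has multiplicity one at $o$, so it is smooth at $o$. A positively graded ring which is regular at its vertex is a polynomial ring. This proves (4).
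\end{proof}

For the next proof we compare the degrees of the volume forms on $\overline X$ and on $W$. We extend log discrepancies homogeneously to positive rational multiples of divisorial valuations.

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
If $\Cl(X)$ is not finitely generated, then $X$ itself is irregular. So we may assume that $X$ is a $\qq$-factorial Mori dream space which is not of Fano type. We keep the notation of the previous proof. Let $\Omega$ be a homogeneous generator of $\omega_{\overline X}$. Choose homogeneous coordinates $w_1,\dots,w_{d-2}$ on $W$, and set
$$dw=dw_1\wedge\dots\wedge dw_{d-2},\qquad\delta=\deg(dw)-\deg(\Omega).$$
We show that $\delta=0$, and then that this produces an irregular cover.

\medskip
\textit{Step 1: Two invariants.}
Let $(V,S)\to\overline X$ be a $\mathbb G_m$-equivariant dlt modification. Then $\dv_V(\Omega)=-S$, and every stratum of $S$ maps onto $W$. The generic fiber $S_\eta$ of $S\to W$ is a geometrically connected nodal curve. The residue of $\Omega$ along $S$ has the form $\theta\wedge dw$, where $\theta$ generates the dualizing sheaf of $S_\eta$. So $S_\eta$ is geometrically either a smooth curve of genus one or a cycle of rational curves.

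In the first case, set $T=S$. Let $y^2=x^3+c_4x+c_6$ be the Weierstrass equation of the Jacobian of $S_\eta$ in which $\theta$ corresponds to $dx/y$.

In the second case, let $T\subset V$ be the closure of a node of $S_\eta$, and let $\gamma\in\cc(T)$ be the residue of $\theta$ at this node. By the residue theorem, the residues at all geometric nodes agree up to sign. Hence $\gamma^2\in\cc(W)$, and we set $c_4=\gamma^{-4}$ and $c_6=\gamma^{-6}$.

In both cases, $c_4$ and $c_6$ are homogeneous elements of $\cc(W)$ of degrees $4\delta$ and $6\delta$, and they are not both zero. The variety $T$ is a minimal log canonical center of $(V,S)$. Its different is integral and has coefficients less than one, so it vanishes. Thus the residue $\Omega_T$ of $\Omega$ has divisor zero on $T$. By adjunction, $(T,\mm^t)$ is log canonical.

\medskip
\textit{Step 2: A formula for log discrepancies.}
For a divisorial valuation $u$ over $W$, set $\lambda(u)=\min\{u(c_4)/4,\,u(c_6)/6\}$. We claim that
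\begin{equation}\label{eq:kodaira}
\min_{u'}a_{u'}(T)=a_u(W)-\lambda(u),
\end{equation}
where $u'$ runs over the multiples of divisorial valuations of $\cc(T)$ that restrict to $u$. The two log discrepancies are those of the forms $\Omega_T$ and $dw$, so they are unchanged when we extend the valuations to finite field extensions.

In the second case, $\Omega_T=\pm\gamma\,dw$ and the claim is immediate. In the first case, it is a form of Kodaira's canonical bundle formula. Indeed, after a finite extension of $\cc(W)$, the curve $S_\eta$ has a point and a minimal semistable model over the valuation ring of $u$. The relative dualizing sheaf is generated by $\xi\theta$, where $\xi^{-4}c_4$ and $\xi^{-6}c_6$ are integral and one of them is a unit. Thus $u(\xi)=\lambda(u)$. The form $\xi\theta\wedge dw=\xi\Omega_T$ has log discrepancy at least $a_u(W)$ at every extension of $u$, with equality along the components of the special fiber. This proves \eqref{eq:kodaira}.

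\medskip
\textit{Step 3: We have $\delta=0$.}
Let $u=\ord_Q$ for a prime divisor $Q\subset W$. A prime divisor of $T$ dominating $Q$ gives an extension $u'$ with $a_{u'}(T)\leq1$. By \eqref{eq:kodaira}, $\lambda(u)\geq0$. Hence $c_4$ and $c_6$ are polynomials.

Next let $u$ be the order of vanishing at $o\in W$. Then $a_u(W)=d-2$. Every extension $u'$ has $u'(\mm)=1$, so $a_{u'}(T)\geq t$. By \eqref{eq:kodaira},
$$\lambda(u)\leq d-2-t=c(X,B)-2<\tfrac16.$$
So one of the homogeneous polynomials $c_4$ and $c_6$ does not vanish at $o$. It has degree zero, and therefore $\delta=0$.

\medskip
\textit{Step 4: An irregular cover.}
Let $\nu\colon\widetilde V\to\overline X$ be a $\mathbb G_m$-equivariant resolution. Since $\overline X$ is Gorenstein and log canonical with only one log canonical center $W$, we have $\nu_*\omega_{\widetilde V}=\mathcal I_W\,\omega_{\overline X}$. Grauert--Riemenschneider vanishing and Grothendieck duality give graded isomorphisms
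$$H^1(\widetilde V,\oo_{\widetilde V})\cong\operatorname{Ext}^1(\mathcal I_W\,\omega_{\overline X},\omega_{\overline X})\cong H^0(W,\omega_W\otimes\omega_{\overline X}^{-1}).$$
The element $dw\otimes\Omega^{-1}$ has degree $\delta=0$. So the degree zero part of $H^1(\widetilde V,\oo_{\widetilde V})$ is nonzero.

Rescale the grading so that the degrees which occur have no common factor. By \cite{Dem88}, $\Cox(X)$ is then the section ring of an ample $\qq$-divisor on $\operatorname{Proj}\Cox(X)$. Let $\Theta$ be the pullback of this divisor to a log resolution $N$. The variety
$$\Spec_N\bigoplus_{j\geq0}\oo_N(\lfloor j\Theta\rfloor)$$
is toroidal, hence has rational singularities, and it is proper and birational over $\overline X$. Consequently $H^1(\widetilde V,\oo_{\widetilde V})=\bigoplus_{j\geq0}H^1(N,\lfloor j\Theta\rfloor)$. We conclude that $H^1(N,\oo_N)\neq0$.

The quotient of $\widehat X$ by the identity component of $H_X$ extends to a finite abelian quasi-\'etale cover $X^+\to X$, which is trivial if $\Cl(X)$ is free. The variety $\overline X$ is birational to both $N\times\aff^1$ and $X^+\times\aff^\rho$. Hence $X^+$ is irregular. This cannot happen when $\Cl(X)$ is free of finite rank, so the last assertion follows as well.
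\end{proof}

\section{Sharpness of the Bounds}

In this final section we prove Theorem~\ref{thm:sharp}. The surface in the first part is a Looijenga pair of a well-known kind; see \cite{GHK15} for their general theory.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Taking the product with $\pp^{n-2}$ and its toric boundary preserves the complexity and the other stated properties. So it suffices to treat $n=2$.

For (1), start with the minimal resolution of the toric cubic surface $xyz=w^3$. Its toric boundary consists of six $(-2)$-curves and three $(-1)$-curves. Let $X$ be the blow-up of a very general point on each of these $(-1)$-curves, and let $B$ be the strict transform of the boundary. Then $K_X+B\sim0$, the divisor $B$ is a cycle of nine $(-2)$-curves, and
$$c(X,B)=2+10-9=3.$$
The divisor $B$ is nef, and $\oo_X(B)|_B$ lies in $\operatorname{Pic}^0(B)\cong\mathbb G_m$. As one of the three points moves, this class runs over all of $\mathbb G_m$. For a very general choice it is not torsion. So $B$ is not semi-ample, and $X$ is not a Mori dream space.

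For (2), take a relatively minimal rational elliptic surface $X_0$ with a section and a fiber $F_\infty$ of type ${\rm II}^*$. Let $F$ be a smooth fiber. The pair $(X_0,\frac16F_\infty+\frac56F)$ is log Calabi--Yau. Let $(X,B)$ be obtained by contracting all components of $F_\infty$ except the one of multiplicity six. The section and the nine components of $F_\infty$ form a basis of $\operatorname{Pic}(X_0)$, so $\Cl(X)\cong\zz^2$. We have $|B|=1+\frac56$, hence $c(X,B)=\frac{13}{6}$. Since $-K_X\sim F$ is not big, $X$ is not of Fano type.
\end{proof}

\begin{remark}
Covers are needed in Theorem~\ref{thm:fano}, even for rational surfaces. Let $C$ be an elliptic curve, and let $X$ be the quotient of $C\times\pp^1$ by $(x,z)\mapsto(-x,-z)$. The images of $C\times\{0\}$ and $C\times\{\infty\}$ form a log Calabi--Yau boundary of complexity two, and $-K_X$ is not big.
\end{remark}

In the example of complexity three, finite generation fails because a nef divisor is not semi-ample. We do not know whether the cone of divisors can also be responsible in this range.

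\begin{question}
Let $(X,B)$ be a $\qq$-factorial log Calabi--Yau pair with $X$ rationally connected and $c(X,B)<4$. Is the pseudo-effective cone of $X$ rational polyhedral?
\end{question}

\end{document}
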